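\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\diag}[1]{\left[#1\right]}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Harnack inequality for the pseudo-$p$-Laplacian]
{A short proof of the Harnack inequality for degenerate fully nonlinear pseudo-$p$-Laplacian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Harnack inequality of Byun and Kim for viscosity solutions of pseudo-$p$-Laplacian inequalities in nondivergence form with $L^n$ data.
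The Jacobian of the contact map is compared with $1$, and the area formula is integrated over the opening of the test functions.
This bounds the integral of the logarithm of a supersolution, without slicing, barrier functions or covering lemmas.
A proof of the accompanying Aleksandrov-Bakelman-Pucci estimate is included.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}
This paper concerns the Harnack inequality for viscosity solutions of
\begin{align} \label{PDE}
    \begin{cases}
    \mathcal{M}^-_{\lambda,\Lambda} \left( \diag{|D_iu|^{p/2}} D^2u \diag{|D_iu|^{p/2}} \right) -\Lambda|Du|^{p+1} \leq f(x), \\
    \mathcal{M}^+_{\lambda,\Lambda} \left( \diag{|D_iu|^{p/2}} D^2u \diag{|D_iu|^{p/2}} \right) +\Lambda|Du|^{p+1} \geq f(x).
    \end{cases}
\end{align}
Here $p\geq0$, the operators $\mathcal{M}^\pm_{\lambda,\Lambda}$ are those of Pucci with constants $0<\lambda\leq\Lambda$, and $\diag{a_i}$ stands for $\operatorname{diag}(a_1,\dots,a_n)$.
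Two equations to keep in mind are:
\begin{enumerate}
    \item the pseudo-$(p+2)$-Laplace equation $\sum_i|D_iu|^pD_{ii}u=f$;
    \item its version with rough coefficients $\lambda I\leq(a_{ij}(x))\leq\Lambda I$,
    \begin{align*}
        \sum_{i,j}a_{ij}(x)|D_iu|^{p/2}|D_ju|^{p/2}D_{ij}u=f.
    \end{align*}
\end{enumerate}

For the first equation and its relatives, Lipschitz estimates are due to Bousquet, Brasco, Leone and Verde \cite{BBLV} in the variational setting, and to Demengel \cite{Demengel} and Birindelli and Demengel \cite{BD} in the viscosity setting.
With rough coefficients one looks instead for an analogue of the Krylov-Safonov theorem \cite{KS}.
When $p>0$, ellipticity fails as soon as one partial derivative vanishes, however large the gradient is.
The theory of Imbert and Silvestre \cite{IS} and Mooney \cite{Mooney15} for equations that are elliptic at large gradients therefore does not cover \eqref{PDE}.

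Byun and Kim \cite{BK} overcame this obstacle and proved the three results below.
The first is an Aleksandrov-Bakelman-Pucci (ABP) estimate.

\begin{thm} \label{Main1}
Let $p\geq0$, let $\Omega\subset\R^n$ be a bounded open set of diameter $d$, and let $u,f\in C(\Omega)$.
If the second inequality of \eqref{PDE} holds in $\Omega$ in the viscosity sense, then
\begin{align*}
    \sup_\Omega u\leq\sup_{\partial\Omega}u^++C\norm{f^-}_{L^n(\Gamma^+(u))}^{\frac1{1+p}}.
\end{align*}
If the first inequality holds, then
\begin{align*}
    \sup_\Omega u^-\leq\sup_{\partial\Omega}u^-+C\norm{f^+}_{L^n(\Gamma^+(-u))}^{\frac1{1+p}}.
\end{align*}
Here $C=C(n,\lambda,\Lambda,p,d)$, and $\Gamma^+$ is the upper contact set \eqref{upp}.
\end{thm}

The second, which is our main subject, is the Harnack inequality.

\begin{thm} \label{Main2}
Let $p\geq0$ and $f\in C(B_1)\cap L^n(B_1)$.
Every nonnegative viscosity solution $u\in C(B_1)$ of \eqref{PDE} in $B_1$ satisfies
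\begin{align*}
    \sup_{B_{1/2}}u\leq C\Big(\inf_{B_{1/2}}u+\norm{f}_{L^n(B_1)}^{\frac1{1+p}}\Big),
\end{align*}
where $C=C(n,\lambda,\Lambda,p)>1$.
\end{thm}

It leads to a H\"older estimate in the usual way.

\begin{cor} \label{maincor}
Let $p\geq0$ and $f\in C(B_1)\cap L^n(B_1)$.
Every viscosity solution $u\in C(B_1)$ of \eqref{PDE} in $B_1$ satisfies
\begin{align*}
    \norm{u}_{C^\alpha(B_{1/2})}\leq C\Big(\norm{u}_{L^\infty(B_1)}+\norm{f}_{L^n(B_1)}^{\frac1{1+p}}\Big),
\end{align*}
where $\alpha\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda$ and $p$.
\end{cor}

The proof of Theorem \ref{Main2} in \cite{BK} builds on the sliding paraboloid method of Cabr\'e \cite{Cabre} and Savin \cite{Savin}.
One sliding argument, with an anisotropic paraboloid, gives a measure estimate.
A second, with a singular barrier, gives a doubling property.
In each of them the contact set is split into $2^n$ parts according to the degenerate directions, and the area formula is applied on lower-dimensional slices.
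The Calder\'on-Zygmund decomposition then yields an $L^\epsilon$ estimate.
The later paper \cite{BK2}, which allows a different exponent in each direction and has bounded data, also relies on slices, a barrier and a covering argument.
For uniformly elliptic equations with $f=0$, Mooney \cite{Mooney19} replaced the covering argument by a study of envelopes of paraboloids, and Sen \cite{Sen} gave a parabolic counterpart.
Mooney's proof of the weak Harnack inequality still uses a barrier, as well as an induction with a dichotomy near the boundary.

Our proof slides one family of test functions, and has no slices, barriers or coverings.
Here is the idea when $f=0$.
Let $u\geq0$ be a smooth supersolution with $\inf_{B_2}u\leq1$, and touch it from below by anisotropic paraboloids of opening $t^{-1/(p+1)}$, where $0<t\leq1$.
A contact point $x$ corresponds to the vertex
\begin{align*}
    Y_t(x)=x+t\big(|D_iu|^pD_iu\big)_{i}.
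\end{align*}
It is customary to bound $\det DY_t$ by a constant.
We keep the information that $Y_t$ is a perturbation of the identity.
There is an explicit function $\Theta\geq u^{p+1}$, independent of $t$, such that
\begin{align*}
    t\Theta\leq C_0,\qquad|Y_t(x)-x|\leq t\Theta,\qquad0\leq\det DY_t\leq1+Ct\Theta
\end{align*}
at contact points.
When the area formula is applied to a Lipschitz cutoff $\eta$, the leading terms cancel and leave
\begin{align*}
    \int_{\{t\Theta>C_0\}}\eta\,dx\leq Ct\int_{\{t\Theta\leq C_0\}}\Theta\,dx.
\end{align*}
After integration against $dt/t$, the right side is bounded by a constant and the left side equals $\int\eta\log^+(\Theta/C_0)$.
Hence $\int_{B_1}\log(1+u)\leq C$.
This one inequality contains both a measure estimate and the doubling property.
Slices are avoided by reducing to smooth functions at the outset.
Then $Y_t$ is $C^1$, and the paraboloid has to be differentiated twice only along lines on which it is smooth.

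Several ingredients come from earlier work.
The anisotropic paraboloid, the map $Y_t$ and the symmetric form of its Jacobian are taken from \cite{BK}.
That a global comparison of contact sets of different openings can replace a covering lemma is the idea of \cite{Mooney19}.
Estimates for the logarithm of a supersolution go back to Moser \cite{Moser} in divergence form; Bowman \cite{Bowman} recently obtained one for non-uniformly elliptic equations in nondivergence form, by means of a barrier and a covering.
The passage from a growth lemma to the Harnack inequality is the argument of Landis and Krylov-Safonov \cite{Landis,KS,Safonov}.
Our contribution is the cancellation and the integration in $t$ just described.
Theorem \ref{Main1} is not used for Theorem \ref{Main2}.
We prove it for completeness, by the method of \cite{ACP,BK}.

Section \ref{sec2} fixes the notation and carries out the reduction to smooth functions.
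Theorem \ref{Main1} is proved in Section \ref{sec3}, and the logarithmic estimate, Lemma \ref{loglem}, in Section \ref{sec4}.
Section \ref{sec5} derives Theorem \ref{Main2} and Corollary \ref{maincor} from that lemma.

\section{Notation and preliminaries} \label{sec2}

We write $B_r(z)$ for the open Euclidean ball of center $z$ and radius $r$, and $B_r=B_r(0)$.
A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$ and $p$.
The letter $C$ denotes universal constants, except that in Section \ref{sec3} it may also depend on $d$.
For a number or a symmetric matrix $X$, we write $X=X^+-X^-$ for the decomposition into positive and negative parts.
When $p=0$, the expressions $|s|^p$ and $|s|^{p/2}$ mean $1$, also at $s=0$.

The Pucci operators are $\mathcal{M}^-_{\lambda,\Lambda}(X)=\lambda\tr X^+-\Lambda\tr X^-$ and $\mathcal{M}^+_{\lambda,\Lambda}(X)=-\mathcal{M}^-_{\lambda,\Lambda}(-X)$.
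Set
\begin{align*}
    F(\xi,X)=\mathcal{M}^-_{\lambda,\Lambda}\left(\diag{|\xi_i|^{p/2}}X\diag{|\xi_i|^{p/2}}\right)-\Lambda|\xi|^{p+1},\qquad F[u]=F(Du,D^2u).
\end{align*}
The function $F$ is continuous, and nondecreasing in $X$.

\begin{defn}
For $u,f\in C(\Omega)$, the inequality $F[u]\leq f$ holds in the viscosity sense if $F[\psi](x)\leq f(x)$ whenever $\psi\in C^2(\Omega)$ and $u-\psi$ has a local minimum at $x\in\Omega$.
The two inequalities in \eqref{PDE} mean $F[u]\leq f$ and $F[-u]\leq-f$, respectively.
\end{defn}

From now on all right-hand sides $f$ are continuous.

\begin{rmk}[Scaling] \label{scaling}
Suppose that $F[u]\leq f$ in $B_{sr}(z)$, where $0<r\leq1$, and let $\kappa>0$ and $c\in\R$.
Because $r^{p+2}\leq r^{p+1}$, the function $v(x)=c+u(z+rx)/\kappa$ satisfies $F[v]\leq\tilde f$ in $B_s$, where
\begin{align*}
    \tilde f(x)=\frac{r^{p+2}}{\kappa^{p+1}}f(z+rx),\qquad\norm{\tilde f}_{L^n(B_s)}=\Big(\frac r\kappa\Big)^{p+1}\norm{f}_{L^n(B_{sr}(z))}.
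\end{align*}
\end{rmk}

For $\xi\in\R^n$ and a smooth function $u$, define
\begin{align*}
    G(\xi)=\big(|\xi_i|^p\xi_i\big)_{i},\qquad A_u=(p+1)\diag{|D_iu|^{p/2}}D^2u\diag{|D_iu|^{p/2}}.
\end{align*}
The map $G$ is a $C^1$ bijection of $\R^n$, and $|G(\xi)|\geq c_0|\xi|^{p+1}$ with $c_0=n^{-(p+1)/2}$.
The derivative of $G(Du)$ is $(p+1)\diag{|D_iu|^p}D^2u$.
Since products $PQ$ and $QP$ of square matrices have the same characteristic polynomial,
\begin{align} \label{det}
    \det D\big(G(Du)\big)=\det A_u,\qquad\det D\big(x+tG(Du)\big)=\det(I+tA_u).
\end{align}
Also $\lambda\tr A_u^+=\Lambda\tr A_u^-+(p+1)(\Lambda|Du|^{p+1}+F[u])$ by the definition of $F$, so that
\begin{align} \label{trace}
    \tr A_u\leq C\big(\tr A_u^-+|G(Du)|+F[u]^+\big).
\end{align}

Besides the inequality $\det X\leq(\tr X/n)^n$ for $X\geq0$, we use two classical theorems (see \cite{EG}).
By Aleksandrov's theorem, a concave function on $\R^n$ has a second order Taylor expansion at almost every point.
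By the area formula, if $Y$ is a $C^1$ map into $\R^n$ defined near a compact set $T\subset\R^n$ and $h\geq0$ is continuous, then
\begin{align} \label{area}
    \int_{Y(T)}h\,dy\leq\int_Th(Y)\,|\det DY|\,dx.
\end{align}

The next lemma is the standard regularization by inf convolution and mollification; compare the appendix of \cite{CIL}.

\begin{lem} \label{approx}
Let $u\in C(\Omega)$ satisfy $F[u]\leq f$ in an open set $\Omega$, and let $K\subset\Omega$ be compact.
There are $u_k\in C^\infty(\R^n)$ such that $u_k\geq u$ on $K$, $u_k\to u$ uniformly on $K$, and $\norm{(F[u_k]-f)^+}_{L^n(K)}\to0$.
\end{lem}

\begin{proof}
Take a compact neighborhood $K'\subset\Omega$ of $K$ and put
\begin{align*}
    v(x)=\min_{z\in K'}\Big(u(z)+\frac{|x-z|^2}{2\epsilon}\Big),
\end{align*}
so that $v-|x|^2/(2\epsilon)$ is concave on $\R^n$.
If $x\in K$ and $z$ is a corresponding minimizer, then $u(z)\leq v(x)\leq u(x)$ and $|x-z|^2\leq2\epsilon\osc_{K'}u$.
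Given $k$, fix $\epsilon$ so small that, for all such pairs, $z$ is interior to $K'$ and $|u(x)-u(z)|+|f(x)-f(z)|\leq1/k$.

For almost every $x\in K$ there is a quadratic polynomial $P$ with $v(x+h)=P(h)+o(|h|^2)$.
Since $u(z+h)-u(z)\geq v(x+h)-v(x)$ for small $h$, the function $u(z+h)-P(h)+\sigma|h|^2$ has a local minimum at $h=0$ for every $\sigma>0$.
Letting $\sigma\to0$ in the viscosity inequality gives $F[P](0)\leq f(z)\leq f(x)+1/k$.

Let $v_\delta$ be the standard mollification of $v$ at scale $\delta\leq1$.
The remainder $o(|h|^2)$ contributes $o(\delta)$ to $Dv_\delta(x)$ and $o(1)$ to $D^2v_\delta(x)$, so $F[v_\delta](x)\to F[P](0)$ as $\delta\to0$.
Moreover $D^2v_\delta\leq I/\epsilon$ and $v$ is locally Lipschitz, so $F[v_\delta]$ is bounded above on $K$ uniformly in $\delta$.
By dominated convergence, $\norm{(F[v_\delta]-f-1/k)^+}_{L^n(K)}\to0$.
Choose $\delta$ so that this norm and $\norm{v_\delta-v}_{L^\infty(K)}$ are at most $1/k$, and set $u_k=v_\delta+2/k$.
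\end{proof}

\section{Proof of the ABP estimate} \label{sec3}
The upper contact set of $u\in C(\Omega)$ is
\begin{align} \label{upp}
    \Gamma^+(u)=\{x\in\Omega:\text{for some }\xi\in\R^n,\ u(z)\leq u(x)+\xi\cdot(z-x)\text{ for all }z\in\Omega\}.
\end{align}
If $u$ is not continuous up to the boundary, $\sup_{\partial\Omega}$ is read as the upper limit as $x\to\partial\Omega$.

\begin{proof}[Proof of Theorem \ref{Main1}]
The first assertion follows from the second one applied to $-u$, so assume $F[u]\leq f$.
Put $m=\sup_{\partial\Omega}u^-$ and $\Gamma=\Gamma^+(-u)$.
We may suppose that $m$ and $\norm{f^+}_{L^n(\Gamma)}$ are finite.
It suffices to show that $r^{p+1}\leq C\kappa$ whenever $\kappa>\norm{f^+}_{L^n(\Gamma)}$, $r>0$, and $u(x_0)+rd<-m$ for some $x_0\in\Omega$.

The set $\{u\leq u(x_0)+rd\}$ is a compact subset of $\Omega$.
Let $K\subset\Omega$ be a compact neighborhood of it, take $u_k$ from Lemma \ref{approx}, and put $g_k=F[u_k]^+$.
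Let $T_k$ be the compact set of points at which $u_k(x)-\xi\cdot x$ attains its minimum over $K$ for some $|\xi|\leq r$.
For large $k$ we have $u_k>u_k(x_0)+rd$ on $\partial K$, so $T_k$ lies in the interior of $K$.
Thus $A_{u_k}\geq0$ on $T_k$ and $Du_k(T_k)=\overline{B_r}$.
In particular, the image of $T_k$ under $G(Du_k)$ contains $B_\rho$, where $\rho=c_0r^{p+1}$.
By \eqref{trace},
\begin{align*}
    0\leq\det A_{u_k}\leq(\tr A_{u_k}/n)^n\leq C\big(|G(Du_k)|^n+g_k^n\big)\quad\text{on }T_k.
\end{align*}
Hence \eqref{det} and \eqref{area} give
\begin{align} \label{ABP}
    |B_1|\log\Big(1+\frac{\rho^n}{\kappa^n}\Big)=\int_{B_\rho}\frac{dy}{\kappa^n+|y|^n}\leq C\Big(|\Omega|+\frac1{\kappa^n}\int_{T_k}g_k^n\,dx\Big).
\end{align}

A point that belongs to infinitely many $T_k$ minimizes $u(x)-\xi\cdot x$ over $K$ for some $|\xi|\leq r$.
Since $u>u(x_0)+rd$ outside $K$, it is also a minimizer over $\Omega$, and so it lies in $\Gamma$.
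As $f$ is bounded on $K$, Lemma \ref{approx} and Fatou's lemma yield
\begin{align*}
    \limsup_{k\to\infty}\norm{g_k}_{L^n(T_k)}\leq\limsup_{k\to\infty}\norm{f^+}_{L^n(T_k)}\leq\norm{f^+}_{L^n(\Gamma)}<\kappa.
\end{align*}
Now \eqref{ABP} gives $\rho\leq C\kappa$, as required.
\end{proof}

\section{Logarithmic measure estimate} \label{sec4}
Up to its sign, the anisotropic paraboloid of \cite{BK} is the $C^1$ function
\begin{align*}
    \varphi(x)=\frac1q\sum_{i=1}^n|x_i|^q,\qquad q=\frac{p+2}{p+1}.
\end{align*}
We first record what happens at a contact point, degenerate or not.

\begin{lem} \label{contact}
Let $u$ be smooth near $x$, and let $t>0$ and $a=t^{-1/(p+1)}$.
If $u+a\varphi(\cdot-y)$ has a local minimum at $x$, then
\begin{align*}
    y=x+tG(Du(x))\qquad\text{and}\qquad I+tA_u(x)\geq0.
\end{align*}
\end{lem}

\begin{proof}
Write $w=y-x$.
The first order condition is $D_iu(x)=a|w_i|^{1/(p+1)}\sgn w_i$, that is, $tG(Du(x))=w$.
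If $p=0$, the matrix inequality is the usual second order condition.
If $p>0$, take $e\in\R^n$ and put $\zeta=\diag{|D_iu(x)|^{p/2}}e$.
Then $\zeta_i^2=a^p|w_i|^{2-q}e_i^2$, so $\zeta_i=0$ whenever $w_i=0$.
Consequently $s\mapsto u(x+s\zeta)+a\varphi(s\zeta-w)$ is smooth near its local minimum $s=0$, and
\[
    0\leq D^2u(x)\zeta\cdot\zeta+\frac a{p+1}\sum_{w_i\neq0}|w_i|^{q-2}\zeta_i^2\leq\frac1{p+1}\Big(A_u(x)e\cdot e+\frac{|e|^2}t\Big). \qedhere
\]
\end{proof}

Since $\varphi(x)\to\infty$ as $|x|\to\infty$, we can fix a universal integer $R\geq4$ such that
\begin{align} \label{defR}
    \varphi(x-y)>2+\varphi(x_0-y)\quad\text{whenever }|x|=R-1\text{ and }x_0,y\in\overline{B_2}.
\end{align}
The following estimate is the main step of the paper.

\begin{lem} \label{loglem}
Suppose that $u\in C(B_R)$ satisfies
\begin{align*}
    u\geq0\ \text{ and }\ F[u]\leq f\ \text{ in }B_R,\qquad\norm{f}_{L^n(B_R)}\leq1,\qquad\inf_{B_2}u\leq1.
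\end{align*}
Then $\int_{B_1}\log(1+u)\,dx\leq C$.
\end{lem}

\begin{proof}
Let $K=\overline{B_{R-1}}$.
By Lemma \ref{approx}, it is enough to treat a smooth function $u$ such that $u\geq0$ on $K$, $u(x_0)\leq2$ for some $x_0\in B_2$, and $g=F[u]^+$ satisfies $\norm{g}_{L^n(K)}\leq2$.
On $K$ define
\begin{align*}
    \Theta=u^{p+1}+|G(Du)|+\tr A_u^-,\qquad Y_t(x)=x+tG(Du(x)).
\end{align*}

\textbf{Step 1: the contact set.}
Fix $0<t\leq1$ and put $a=t^{-1/(p+1)}\geq1$.
Let $T_t$ be the compact set of points at which $u+a\varphi(\cdot-y)$ attains its minimum over $K$ for some $y\in\overline{B_2}$.
If $x$ is such a point, comparison with $x_0$ gives
\begin{align*}
    u(x)+a\varphi(x-y)\leq a\big(2+\varphi(x_0-y)\big).
\end{align*}
Hence $u(x)\leq Ca$, and $x\notin\partial K$ by \eqref{defR}.
Lemma \ref{contact} now shows that $Y_t(T_t)=\overline{B_2}$ and that $I+tA_u\geq0$ on $T_t$.
On $T_t$ we therefore have $tu^{p+1}\leq C$, $t|G(Du)|=|y-x|\leq R+1$ and $t\tr A_u^-\leq n$.
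Thus, for a universal $C_0\geq1$,
\begin{align} \label{TE}
    T_t\subset E_t:=\{x\in K:t\Theta(x)\leq C_0\}.
\end{align}

\textbf{Step 2: the Jacobian.}
By \eqref{det} and \eqref{trace}, on $T_t$ we have
\begin{align*}
    0\leq\det DY_t\leq\Big(1+\frac tn\tr A_u\Big)^n\leq\big(1+Ct(\Theta+g)\big)^n\leq1+Ct(\Theta+1+g^n).
\end{align*}
The last inequality follows from $(1+s)^n\leq1+2^n(s+s^n)$ for $s\geq0$, because $(t\Theta)^n\leq C_0^{n-1}t\Theta$ and $tg+(tg)^n\leq2t(1+g^n)$.
Let $\eta(x)=\min\{1,(2-|x|)^+\}$.
This function is $1$-Lipschitz, so $\eta(Y_t)\leq\eta+t\Theta$.
Since also $0\leq\eta\leq1$, we obtain
\begin{align} \label{jac}
    \eta(Y_t)\,|\det DY_t|\leq\eta+Ct(\Theta+1+g^n)\quad\text{on }T_t.
\end{align}

\textbf{Step 3: integration over the openings.}
The support of $\eta$ is $\overline{B_2}=Y_t(T_t)$.
So \eqref{area}, \eqref{jac} and \eqref{TE} give
\begin{align*}
    \int_K\eta\,dx\leq\int_{E_t}\eta\,dx+Ct\int_{E_t}\Theta\,dx+Ct.
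\end{align*}
Subtract the first term on the right and divide by $t$:
\begin{align*}
    \frac1t\int_{K\setminus E_t}\eta\,dx\leq C\int_{E_t}\Theta\,dx+C.
\end{align*}
We integrate this over $0<t<1$.
A point $x\in K$ lies in $E_t$ exactly when $t\leq C_0/\Theta(x)$, so Tonelli's theorem yields
\begin{align*}
    \int_K\eta\,\log^+\frac{\Theta}{C_0}\,dx\leq C\int_K\min\{\Theta,C_0\}\,dx+C\leq C.
\end{align*}
The lemma follows, since $\eta=1$ on $B_1$ and $\log(1+u)\leq\log(2C_0)+\log^+(\Theta/C_0)$.
\end{proof}

We shall use Lemma \ref{loglem} in the form of a growth lemma.
Below, ``more than half'' refers to Lebesgue measure.

\begin{cor} \label{growth}
There is a universal $M\geq2$ with the following property.
Let $0<r\leq1$ and $\kappa>0$, and suppose that $u\in C(B_{Rr}(z))$ satisfies
\begin{align*}
    u\geq0\ \text{ and }\ F[u]\leq f\ \text{ in }B_{Rr}(z),\qquad\norm{f}_{L^n(B_{Rr}(z))}\leq\kappa^{p+1},\qquad\inf_{B_{2r}(z)}u\leq\kappa.
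\end{align*}
Then $u\leq M\kappa$ on more than half of $B_r(z)$.
\end{cor}

\begin{proof}
By Remark \ref{scaling}, Lemma \ref{loglem} applies to $v(x)=u(z+rx)/\kappa$.
Hence $|\{v>M\}\cap B_1|\leq C/\log(1+M)$, which is less than $|B_1|/2$ for large $M$.
\end{proof}

\section{Doubling property and Harnack inequality} \label{sec5}
It remains to carry out the classical argument of \cite{Landis,KS}.
Put $r_0=1/(4R)$ and $\beta=\log_2M$.

\begin{lem} \label{doublem}
Suppose that $u\in C(B_1)$ satisfies $F[u]\leq f$ in $B_1$ and
\begin{align} \label{normal}
    u\geq1\ \text{ in }B_1,\qquad\norm{f}_{L^n(B_1)}\leq1,\qquad\inf_{B_{1/2}}u<2.
\end{align}
If $z\in B_{3/4}$ and $0<r\leq r_0$, then $u\leq Cr^{-\beta}$ on more than half of $B_r(z)$.
\end{lem}

\begin{proof}
Write $m(z,r)=\inf_{B_r(z)}u$.
Since $B_{Rr}(z)\subset B_1$, Corollary \ref{growth} with $\kappa=m(z,2r)\geq1$ shows that $u\leq M\,m(z,2r)$ on more than half of $B_r(z)$.
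In particular we have the doubling property
\begin{align} \label{doubling}
    m(z,r)\leq M\,m(z,2r)\qquad\text{for all }z\in B_{3/4},\ 0<r\leq r_0.
\end{align}
It follows that $m(z,r_0)\leq M\,m(z',r_0)$ if $z,z'\in B_{3/4}$ and $|z-z'|\leq r_0$.
Moving along a segment, we go from $z$ to a point of $B_{1/2}$ where $u<2$ in at most $5R$ such steps.
Therefore $m(z,r_0)\leq2M^{5R}$.
Finally, choose $j\geq1$ with $2^{j-1}r\leq r_0<2^jr$.
By \eqref{doubling},
\[
    M\,m(z,2r)\leq M^jm(z,2^jr)\leq(2r_0/r)^\beta\,m(z,r_0)\leq Cr^{-\beta}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Take any $N>\inf_{B_{1/2}}u+\norm{f}_{L^n(B_1)}^{1/(1+p)}$, and replace $u$ by $1+u/N$ and $f$ by $f/N^{p+1}$.
Then \eqref{PDE} and \eqref{normal} hold, and we must prove that $u\leq C$ in $B_{1/2}$.
Let $z\in B_{3/4}$ be a maximum point of $(3/4-|x|)^\beta u(x)$ on $\overline{B_{3/4}}$, and put
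\begin{align*}
    \rho=\frac34-|z|,\qquad h=u(z),\qquad\kappa=\frac h{2M}.
\end{align*}
Since $u\leq4^\beta\rho^\beta h$ in $B_{1/2}$, it suffices to show that $\rho^\beta h\leq C$.
This is clear if $\kappa<1$, so assume $\kappa\geq1$.

Fix a universal $\theta\in(0,1/4]$ with $(1-\theta)^{-\beta}\leq1+1/(2M)$, and let $r=\theta\rho/R\leq r_0$.
By the choice of $z$,
\begin{align*}
    u\leq(1-\theta)^{-\beta}h\leq h+\kappa\quad\text{in }B_{Rr}(z).
\end{align*}
Thus $v=h+\kappa-u$ is nonnegative in $B_{Rr}(z)$, and $v(z)=\kappa$.
The second inequality of \eqref{PDE} says that $F[v]\leq-f$.
By Corollary \ref{growth}, on more than half of $B_r(z)$ we have $v\leq M\kappa=h/2$, and hence $u\geq h/2$.
By Lemma \ref{doublem}, we also have $u\leq Cr^{-\beta}$ on more than half of $B_r(z)$.
The two sets meet, so $h/2\leq C(\theta\rho/R)^{-\beta}$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
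By homogeneity we may assume that $\norm{u}_{L^\infty(B_1)}\leq1$ and $\norm{f}_{L^n(B_1)}\leq1$.
For $z\in B_{1/2}$ and $0<r\leq1/2$, put $\omega(r)=\osc_{B_r(z)}u$ and $w=u-\inf_{B_r(z)}u$.
Theorem \ref{Main2} and Remark \ref{scaling} give $\sup_{B_{r/2}(z)}w\leq C_1(\inf_{B_{r/2}(z)}w+r)$ with a universal $C_1>1$.
Consequently
\begin{align*}
    \omega(r/2)\leq(1-1/C_1)\,\omega(r)+r.
\end{align*}
Choose $\alpha\in(0,1)$ with $2^{-\alpha}>1-1/C_1$.
Induction over the radii $2^{-k}$ and the monotonicity of $\omega$ give $\omega(r)\leq Cr^\alpha$ for $0<r\leq1/2$, and the estimate follows.
\end{proof}

\end{document}
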